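\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\V}{\mathbf V}
\newcommand{\HH}{\mathbf H}
\newcommand{\Sm}{\mathbf S}
\newcommand{\Gm}{\mathbf\Gamma}
\newcommand{\q}{\mathbf q}
\newcommand{\x}{\mathbf x}
\newcommand{\vv}{\mathbf v}
\newcommand{\ff}{\mathbf f}
\newcommand{\F}{\mathbf F}
\newcommand{\B}{\mathbf B}
\newcommand{\LL}{\mathcal L}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\hor}{\parallel}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Negative eddy diffusivity in free convection without rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Negative eddy diffusivity is proved to occur in the convective hydromagnetic equations with no source terms and no rotation. The fluid fills a horizontal layer heated from below, whose boundaries are stress-free, isothermal and perfectly conducting. For every Prandtl number and every sufficiently large magnetic Prandtl number we construct, for a suitable Rayleigh number and suitable periods, an exact steady convective state that generates large-scale magnetic field, although all its zero-mean short-scale magnetic modes decay. The ratio of magnetic eddy diffusivity to molecular diffusivity can be made smaller than any given negative number. For all sufficiently small Prandtl numbers the state is also stable to short-scale perturbations of the flow and temperature. It consists of two families of narrow tilted rolls, for which the auxiliary problems can be solved asymptotically in closed form. The proof involves no numerical computation.
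\end{abstract}

\section{Introduction}

Thermal convection is thought to maintain the magnetic fields of planets and stars, and these fields are often coherent over many convective cells. Multiscale stability theory explains how this can happen. A neutral mode of a space-periodic state is modulated with a small wave number $\varepsilon$. If a symmetry excludes the $\alpha$-effect, the growth rate of the modulated mode is $-\eta_e\varepsilon^2$ to leading order, and $\eta_e$ is called the eddy diffusivity. When $\eta_e<0$, sufficiently long waves grow. The growth is slow, so the interesting states are those that are stable to perturbations with their own periods.

Baptista, Gama and Zheligovsky \cite{BGZ} derived the eddy diffusivity operator for convective hydromagnetic (CHM) steady states in a layer. They found numerically that eddy diffusivity is negative for 110 out of 1000 random states, and checked short-scale stability for three of these 110. Their states are prescribed fields, which become solutions once suitable body forces, currents and heat sources are added to the equations. Any smooth fields that are solenoidal and satisfy the boundary conditions can be sustained in this way. Their result therefore leaves open whether heating from below can by itself produce a stable state with negative eddy diffusivity.

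Convection without source terms is called free. Zheligovsky \cite{Z05} considered its plan-forms, the linear modes at onset. He proved that rolls never reduce magnetic diffusivity, and found numerically a small window of cell patterns with negative magnetic eddy diffusivity and no short-scale dynamo. This is the closest earlier result, but plan-forms do not solve the nonlinear equations. The multiscale formalism for free convection in a rotating layer was developed in \cite{Z09,Z11} and applied in \cite{CZ} to numerically computed states. Convective dynamos are known from formal asymptotics for rapid rotation \cite{Sow}, and from simulations in the absence of rotation \cite{Pod}. Negative magnetic eddy diffusivity has also been computed for many prescribed flows \cite{Lan,ZPF,RCZ}. Recent rigorous work on long-wave hydromagnetic instability \cite{FFMP} and on fast dynamos \cite{CSV} likewise concerns forced or prescribed flows.

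Here we remove all source terms and prove the three things that are needed: the steady state exists, it is stable to short-scale perturbations (for small Prandtl numbers), and its eddy diffusivity is negative. To our knowledge this is also the first proof that a solution of the non-rotating Rayleigh--B\'enard problem is a kinematic dynamo.

The mechanism is as follows. Narrow rolls tilt and drive a mean horizontal shear flow \cite{HK,HP}. The shear suppresses the rolls that drive it but not the perpendicular ones, as observed in \cite{MRWP}. We show that two perpendicular families of tilted rolls can coexist in a stable steady state. Each family pumps one horizontal component of magnetic field towards the boundaries. If the families have unequal strength, the two components lie at different depths and are carried differently by the shear. The resulting analogue of Taylor dispersion \cite{Tay} is negative in some directions. The limit of narrow rolls was studied formally in \cite{BB,HP}, and magnetic pumping by convective patterns in \cite{FP}. A related idea, that shear combined with anisotropic conductivity can generate magnetic field, is due to Ruderman and Ruzmaikin \cite{RR}.

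Section \ref{s:eq} contains the equations and the statement of the result. In section \ref{s:mag} we justify the two-scale expansion, solve the auxiliary problems for narrow cells, and determine the sign of the eddy diffusivity. In section \ref{s:steady} we construct the steady states and prove their stability. Section \ref{s:end} discusses the scope of the result.

\section{Equations of free convection in the presence of magnetic field}\label{s:eq}

\subsection{Time evolution and symmetry}

We choose units in which the layer is $0\le z\equiv x_3\le\pi$ and the viscosity is one. Let $P$ be the Prandtl number, $P_m=1/\eta$ the magnetic Prandtl number and $\pi^4k^4$ the Rayleigh number. With a suitable unit for the deviation $\theta$ of temperature from the linear profile, the CHM equations without sources are
\begin{equation}\label{chm}
\begin{aligned}
\partial_t\V+(\V\cdot\nabla)\V&=\nabla^2\V-\nabla p+k^2\theta\,\mathbf e_3+(\nabla\times\HH)\times\HH,\\
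\partial_t\HH&=\eta\nabla^2\HH+\nabla\times(\V\times\HH),\\
P(\partial_t\theta+\V\cdot\nabla\theta)&=\nabla^2\theta+k^2V_3+\sigma|\nabla\times\HH|^2,\\
\nabla\cdot\V&=\nabla\cdot\HH=0 .
\end{aligned}
\end{equation}
The Joule coefficient $\sigma\ge0$ is arbitrary. At $z=0,\pi$,
\[
\partial_zV_1=\partial_zV_2=V_3=0,\qquad \partial_zH_1=\partial_zH_2=H_3=0,\qquad\theta=0 .
\]
Accordingly, we extend all fields $2\pi$-periodically in $z$, with horizontal components even and with vertical components and $\theta$ odd. Short-scale fields have periods $2\pi/k_j$ in $x_j$. The index $j$ always takes the values $1,2$.

The subscript $\hor$ marks the horizontal part of a vector, a bar the horizontal average, and a star the complex conjugate. The average over a periodicity cell of the layer is $\av\cdot$, and $\|f\|^2=\av{|f|^2}$. A vector field is called zero-mean if its horizontal part has zero average. The words \emph{symmetric} and \emph{antisymmetric}, for functions of $z$, refer to the mid-plane $z=\pi/2$.

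Put $\check\x=(\pi/k_1-x_1,\ \pi/k_2-x_2,\ \pi-z)$. A pair $(\V,\theta)$ is parity-invariant if $(\V,\theta)(\check\x)=-(\V,\theta)(\x)$, and parity-anti-invariant if this holds with the plus sign.

\subsection{Linearised CHM operator and the main result}

We consider steady states $(\V,\mathbf 0,\theta)$. The Lorentz force and Joule heating are quadratic in $\HH$, so the linearisation of \eqref{chm} splits into a hydrodynamic block and the magnetic induction operator. Every magnetic mode is thus an exact stability mode of the full system.

The averages $\av{\V_\hor}$ and $\av{\HH_\hor}$ are conserved, and horizontal translations of a free state give two neutral modes. We therefore call a state \emph{stable to short-scale perturbations} if, on short-scale perturbations with zero-mean flow and magnetic field, all eigenvalues have negative real parts, except for a zero eigenvalue of algebraic multiplicity two due to translations.

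\begin{theorem}
Let $P>0$ and $M>0$. For every sufficiently large $P_m$ there exist $k,k_1,k_2$ and a smooth parity-invariant steady solution $(\V,\mathbf0,\theta)$ of \eqref{chm}, with zero-mean flow, that has the following properties.
\begin{enumerate}
\item[(i)] All zero-mean short-scale magnetic modes decay.
\item[(ii)] For every horizontal unit vector $\q$ and all small $\varepsilon$ there is a solenoidal magnetic mode $e^{\lambda t+i\varepsilon\q\cdot\x}\HH_\varepsilon(\x)$, where $\HH_\varepsilon$ is short-scale. Both $\HH_\varepsilon$ and $\lambda$ are analytic in $\varepsilon$, the eigenvalue $\lambda$ is real, and
\[
\lambda=-\eta_e(\q)\,\varepsilon^2+O(\varepsilon^4),\qquad \min_{\q}\eta_e(\q)<-M\eta .
\]
\end{enumerate}
Moreover, there is an absolute constant $P_0>0$ such that, for $P\le P_0$, the state can be chosen stable to short-scale perturbations.
\end{theorem}

\subsection{Narrow cells}\label{s:narrow}

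Put $h=1/k$, $\gamma=1+P$ and
\[
\mathbf y=(k_1x_1,k_2x_2,z),\qquad \vv=(k_1V_1,k_2V_2,V_3).
\]
Then $\nabla_y\cdot\vv=0$ and $\V\cdot\nabla=\vv\cdot\nabla_y$. By a \emph{family of narrow cells} we mean smooth solenoidal parity-invariant flows, defined for all small $h>0$, such that $k_j/k\to1$ and $\vv(\mathbf y)$ converges in $C^1$, as $h\to0$, to
\begin{equation}\label{cells}
v_j=U_j(z)+\big(iW_j'(z)e^{iy_j}+\text{c.c.}\big),\qquad
v_3=\sum_j\big(W_j(z)e^{iy_j}+\text{c.c.}\big).
\end{equation}
Here $W_j$ is the complex amplitude of a family of rolls and $U_j$ is the mean flow. Both are smooth, $W_j$ is odd and $U_j$ is even. Parity invariance means that $W_j(\pi-z)=W_j^*(z)$ and that $U_j$ is antisymmetric.

We write $m_j=2|W_j|^2$ and $m=m_1+m_2$, and call the profiles \emph{admissible} if
\begin{enumerate}
\item[(A1)] $m_1$ and $m_2$ are non-decreasing on $[0,\pi/2]$;
\item[(A2)] $3U_j''+\gamma m_jU_j=0$, $U_j(0)>0$, and $U_1$ has at most one zero in $(0,\pi/2)$;
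\item[(A3)] $|W_1'(0)|>|W_2'(0)|>0$.
\end{enumerate}
Section \ref{s:mag} shows that admissible profiles give (i) and (ii). Section \ref{s:steady} shows that free convection produces them.

\section{Linearised large-scale induction equation}\label{s:mag}

Throughout this section $\V$ belongs to a family of narrow cells, and $\eta=\chi h$ with a fixed $\chi>0$. The induction operator is $h\LL$, where
\[
\LL\HH=\chi\nabla^2\HH+k\nabla\times(\V\times\HH).
\]

\subsection{The two-scale expansion}\label{s:exp}

Fix $h$ and suppose that (i) holds; this is verified in section \ref{s:o0}. Let $\LL$ act on all short-scale fields, solenoidal or not. It has compact resolvent, and its range consists of zero-mean fields. Since $\nabla\cdot\LL\HH=\chi\nabla^2(\nabla\cdot\HH)$, its kernel consists of solenoidal fields. By (i) and the Fredholm alternative, $\LL$ is invertible on zero-mean fields. Hence zero is a semisimple double eigenvalue, and a neutral mode is determined by $\av{\HH_\hor}$.

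The operator $\LL_\varepsilon=e^{-i\varepsilon\q\cdot\x}\LL e^{i\varepsilon\q\cdot\x}$ is
\[
\LL_\varepsilon\HH=\LL\HH+i\varepsilon\big(2\chi(\q\cdot\nabla)\HH+k\,\q\times(\V\times\HH)\big)-\chi\varepsilon^2\HH .
\]
With $\q^\perp=(q_2,-q_1)$, averaging gives
\begin{equation}\label{mean}
\av{(\LL_\varepsilon\HH)_\hor}=i\varepsilon k\av{V_1H_2-V_2H_1}\,\q^\perp-\chi\varepsilon^2\av{\HH_\hor}.
\end{equation}
Thus the hyperplane $\av{\q\cdot\HH}=0$ is invariant, and in it zero is a simple eigenvalue of $\LL$. A simple isolated eigenvalue and its eigenvector depend analytically on a relatively bounded analytic perturbation \cite[Ch.~VII, \S\S1--2]{Kato}. We obtain convergent series for an eigenvalue $\tilde\lambda(\varepsilon)$ of $\LL_\varepsilon$ and for its eigenvector
\[
\HH_\varepsilon=\Sm+i\varepsilon\Gm+O(\varepsilon^2),\qquad\av{(\HH_\varepsilon)_\hor}=\q^\perp .
\]

The function $d=(\nabla+i\varepsilon\q)\cdot\HH_\varepsilon$ has zero average and satisfies $\tilde\lambda d=\chi(\nabla+i\varepsilon\q)^2d$. So $d=0$ for small $\varepsilon$, and the mode is solenoidal. Both the substitution $\HH(\x)\mapsto\HH(\check\x)$ and complex conjugation turn $\LL_\varepsilon$ into $\LL_{-\varepsilon}$. Therefore $\tilde\lambda$ is even and real.

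At orders 0 and 1 we recover the usual auxiliary problems \cite{BGZ,Z05}:
\begin{align}
\LL\Sm&=0,&\nabla\cdot\Sm&=0,&\av{\Sm_\hor}&=\q^\perp,\label{aux0}\\
\LL\Gm&=-2\chi(\q\cdot\nabla)\Sm+k(\q\cdot\V)\Sm-k(\q\cdot\Sm)\V,&\nabla\cdot\Gm&=-\q\cdot\Sm,&\av{\Gm_\hor}&=0.\label{aux1}
\end{align}
By \eqref{mean}, $\lambda=h\tilde\lambda=-\eta_e\varepsilon^2+O(\varepsilon^4)$, where
\begin{equation}\label{eta}
\eta_e(\q)/\eta=1+\chi^{-1}\av{kV_1\Gamma_2-kV_2\Gamma_1}.
\end{equation}

\subsection{The limit of the auxiliary problems}

Define symmetric positive functions $\rho_j(z)$ by
\begin{equation}\label{rho}
(\chi^2+m)\rho_j'+m_j'\rho_j=0,\qquad\av{\rho_j}=1 .
\end{equation}
Adding the logarithmic derivatives shows that
\[
c_\chi=(\chi^2+m)\rho_1\rho_2
\]
is independent of $z$.

\begin{lemma}\label{l:cell}
Suppose that, along a sequence $h\to0$,
\[
(\LL-\lambda)\HH=\F,\qquad\nabla\cdot\HH=g,\qquad\re\lambda\ge0,
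\]
and that $\|\HH_\hor\|+\|\F_\hor\|+h\|F_3\|+\|g\|$ is bounded. Then $\|\nabla\HH_\hor\|+\|H_3\|+h\|\nabla H_3\|$ is bounded. Along a subsequence, $\HH_\hor$ converges in $L^2$ to a field $\B=(B_1(z),B_2(z))\in H^1(0,\pi)$, and $\lambda$ is bounded if $\B\ne0$.

If $\lambda$ is bounded, pass to a further subsequence. Denote the limit of $\lambda$ by the same letter, the weak limit of $\bar F_j$ by $f_j$, and the limit of $\int_0^z\bar g$ by $B_3$. Then
\begin{equation}\label{lim}
J_j'=\lambda B_j+f_j,\qquad J_j(0)=J_j(\pi)=0,\qquad
J_j=\frac{c_\chi}{\chi\rho_{3-j}}\Big(\frac{B_j}{\rho_j}\Big)'+U_jB_3 .
\end{equation}
\end{lemma}

\begin{proof}
The quantities $k\V_\hor$, $V_3$, $\partial_zV_3$ and $h\nabla_\hor V_3$ are uniformly bounded, and $\bar V_3=0$. For small $h$, the Poincar\'e inequality gives $\|f-\bar f\|\le2h\|\nabla f\|$. In components the equation is
\begin{align}
\chi\nabla^2H_j-\lambda H_j-k\V\cdot\nabla H_j+\nabla\cdot(kV_j\HH)&=F_j,\label{Hj}\\
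\chi\nabla^2H_3-\lambda H_3-k\V\cdot\nabla H_3+k\HH\cdot\nabla V_3+kV_3g&=F_3.\label{H3}
\end{align}
We have $\bar H_3=\int_0^z\bar g$. Put $Z_3=H_3-\bar H_3$, multiply \eqref{H3} by $Z_3^*$ and take the real part of the average. Advection of $Z_3$ does not contribute, so
\[
\chi\|\nabla Z_3\|^2\le C\big(k^2\|\HH_\hor\|+k\|Z_3\|+k\|g\|+\|F_3\|\big)\|Z_3\| .
\]
By the Poincar\'e inequality, $\|Z_3\|+h\|\nabla Z_3\|$ is bounded. In the same way \eqref{Hj} gives
\[
\chi\|\nabla H_j\|^2\le C\|\HH\|\,\|\nabla H_j\|+\|F_j\|\,\|H_j\| .
\]
This proves the bounds. It follows that $\bar H_j$ is bounded in $H^1(0,\pi)$ and that $Z_j=k(H_j-\bar H_j)$ is bounded in $L^2$, which gives the convergence of $\HH_\hor$.

The horizontal average of \eqref{Hj} is
\begin{equation}\label{flux}
\big(\chi\bar H_j'-\overline{V_3Z_j}+\overline{kV_jH_3}\big)'=\lambda\bar H_j+\bar F_j .
\end{equation}
The expression in brackets vanishes at $z=0,\pi$ and is bounded in $L^2$. Testing against $\bar H_j^*$ shows that $\lambda$ is bounded if $\B\ne0$.

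Now let $\lambda$ converge, and keep the notation $Z_1,Z_2,Z_3$ for weak limits in the variables $\mathbf y$. Multiply \eqref{Hj} by $h$ and \eqref{H3} by $h^2$, and pass to the limit in distributions:
\[
\chi(\partial_{y_1}^2+\partial_{y_2}^2)Z_j=v_3B_j'-\B\cdot\nabla_yv_j,\qquad
\chi(\partial_{y_1}^2+\partial_{y_2}^2)Z_3=-\B\cdot\nabla_yv_3 .
\]
Here $\vv$ is given by \eqref{cells}. The right-hand sides contain only the harmonics $e^{\pm iy_1}$ and $e^{\pm iy_2}$, so
\[
\chi Z_j=B_j\partial_{y_j}v_j-v_3B_j',\qquad\chi Z_3=\B\cdot\nabla_yv_3 .
\]
From \eqref{cells} we find $\overline{v_3^2}=m$ and $\overline{v_j\partial_{y_l}v_3}=-\overline{v_3\partial_{y_l}v_j}=\delta_{jl}m_j'/2$ for $l=1,2$. Hence the expression in brackets in \eqref{flux} converges weakly to
\[
\chi^{-1}\big((\chi^2+m)B_j'+m_j'B_j\big)+U_jB_3,
\]
which equals $J_j$ by \eqref{rho}. Testing \eqref{flux} against all smooth functions on $[0,\pi]$ gives \eqref{lim}, including the boundary conditions.
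\end{proof}

\subsection{Solvability and equations at order 0}\label{s:o0}

Consider the homogeneous problem \eqref{lim}, with $f_j=B_3=0$ and $\re\lambda\ge0$. Multiplication by $B_j^*/\rho_j$ gives
\[
\lambda\av{|B_j|^2/\rho_j}+\frac{c_\chi}{\chi}\av{|(B_j/\rho_j)'|^2/\rho_{3-j}}=0 .
\]
So $B_j$ is a multiple of $\rho_j$, and it vanishes if its average does.

Suppose that (i) fails along a sequence $h\to0$. A non-zero solenoidal mode has $\HH_\hor\ne0$, because $H_3$ vanishes on the boundary. Normalising by $\|\HH_\hor\|=1$, we obtain from Lemma \ref{l:cell} a non-zero zero-mean solution of the homogeneous problem, which is impossible. Thus (i) holds for all small $h$, and \eqref{aux0} and \eqref{aux1} are uniquely solvable.

The norm $\|\Sm_\hor\|$ is bounded as $h\to0$, since otherwise $\Sm/\|\Sm_\hor\|$ would lead to the same contradiction. Lemma \ref{l:cell} now shows that
\begin{equation}\label{Slim}
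S_j\to q_j^\perp\rho_j\ \text{ in }L^2,\qquad \|\nabla\Sm_\hor\|+\|S_3\|+h\|\nabla S_3\|\le C .
\end{equation}

\subsection{Equations at order 1}

Introduce
\[
\Phi_1=\int_0^zU_1\rho_2,\qquad\Phi_2=\int_0^zU_2\rho_1,\qquad\Phi=q_1\Phi_1+q_2\Phi_2,\qquad\Psi=\int_0^z(\rho_1-\rho_2).
\]
These functions vanish at $z=0,\pi$. The $\Phi_j$ are symmetric and $\Psi$ is antisymmetric.

By \eqref{Slim}, the data in \eqref{aux1} satisfy the bounds of Lemma \ref{l:cell}. The same argument by contradiction shows that $\|\Gm_\hor\|$ is bounded. The limiting data are
\[
B_3=-q_1q_2\Psi,\qquad
f_j=(q_1U_1+q_2U_2)\,q_j^\perp\rho_j-q_1q_2(\rho_1-\rho_2)U_j=q_j^\perp\Phi' .
\]
Hence $J_j=q_j^\perp\Phi$, and $\Gamma_j$ converges to the unique zero-average solution of
\[
(B_j/\rho_j)'=\chi c_\chi^{-1}\rho_{3-j}\big(q_j^\perp\Phi+q_1q_2U_j\Psi\big).
\]
Integration by parts gives $\av{U_1B_2}=-\av{\Phi_1(B_2/\rho_2)'}$ and $\av{U_2B_1}=-\av{\Phi_2(B_1/\rho_1)'}$. Substituting into \eqref{eta}, we obtain the eddy diffusivity of narrow cells:
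\begin{equation}\label{formula}
\lim_{h\to0}\frac{\eta_e(\q)}{\eta}=1+\frac{E_\chi(\q)}{c_\chi},\qquad
E_\chi=q_1\av{\rho_1\Phi_1(\Phi-q_2U_2\Psi)}+q_2\av{\rho_2\Phi_2(\Phi+q_1U_1\Psi)} .
\end{equation}
For $m=0$ the correction is Taylor's positive term $\av{\Phi^2}/\chi^2$. It remains non-negative whenever $\rho_1=\rho_2$.

\subsection{The sign of the eddy diffusivity}

Let the profiles be admissible, and let $\chi\to0$ in \eqref{formula}. All integrands are symmetric, so we work on $[0,\pi/2]$. Put
\[
N_j=\frac{|W_j'(0)|^2}{|W_1'(0)|^2+|W_2'(0)|^2},\qquad 0<N_2<\tfrac12<N_1<1 .
\]
On this interval $m\asymp z^2$ and $m_j'-N_jm'=O(z^3)$. Therefore \eqref{rho} gives
\[
\rho_j=C_j(\chi)\,(\chi^2+m)^{-N_j}\exp\Big(-\int_0^z\frac{m_j'-N_jm'}{\chi^2+m}\Big),
\]
where the exponential converges uniformly to a positive function.

Since $2N_2<1$, the function $\rho_2$ converges in $L^1$ to a positive function $\rho$, which is non-increasing by (A1). Since $2N_1>1$, the normalisation forces $C_1\asymp\chi^{2N_1-1}$, and $\rho_1\,dz$ concentrates into a mass $\pi/2$ at $z=0$. In particular,
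\begin{equation}\label{cchi}
c_\chi\asymp\chi^{2N_1-1}\to0 .
\end{equation}

The functions $\Phi_j$ and $\Psi$ are uniformly bounded. Also $\Phi_1\to\int_0^zU_1\rho$ uniformly, so $\av{\rho_1|\Phi_1|}\to0$ and the first term of $E_\chi$ tends to zero. For $0<z\le\pi/2$,
\[
\Phi_2\to\frac\pi2U_2(0),\qquad\Psi\to\Psi_0=\int_z^{\pi/2}\rho .
\]
By dominated convergence and Fubini's theorem,
\begin{equation}\label{E0}
E_\chi(\q)\to\frac{\pi^2}{4}U_2(0)^2q_2^2+2U_2(0)\,I\,q_1q_2,\qquad I=\int_0^{\pi/2}U_1\rho\,\Psi_0\,dz .
\end{equation}

We claim that $I>0$. This is clear if $U_1$ has no zero in $(0,\pi/2)$. Otherwise, by (A2), $-U_1''$ changes sign exactly once, from plus to minus, at some $z_1$. The function
\[
\omega=\frac{3\rho}{\gamma m_1}\cdot\frac{\Psi_0}{\pi/2-z}
\]
is positive and non-increasing, because its second factor is the average of $\rho$ over $[z,\pi/2]$. Using $U_1'(0)=U_1(\pi/2)=0$, we get
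\[
I=\int_0^{\pi/2}(-U_1'')\Big(\frac\pi2-z\Big)\omega\,dz\ \ge\ \omega(z_1)\int_0^{\pi/2}(-U_1'')\Big(\frac\pi2-z\Big)dz=\omega(z_1)U_1(0)>0 .
\]

The quadratic form \eqref{E0} is therefore negative when $q_2/q_1$ is negative and small enough. For such $\q$, \eqref{formula} and \eqref{cchi} yield
\begin{equation}\label{neg}
\lim_{\chi\to0}\ \lim_{h\to0}\ \eta_e(\q)/\eta=-\infty .
\end{equation}

\section{Steady states with negative eddy diffusivity}\label{s:steady}

\subsection{Amplitude equations}

Set $\HH=0$ and $k_j^2=k^2-r_j/2$, where $r=(r_1,r_2)$ ranges over a bounded set. We shall see that, as $h\to0$, the flow takes the form \eqref{cells} with $\theta=v_3+\Theta(z)$, and that the steady and eigenvalue problems for \eqref{chm} reduce to those for
\begin{equation}\label{amp}
\begin{aligned}
\gamma(\partial_t+iU_j)W_j&=3W_j''+(r_j-P\Theta')W_j,\\
\partial_tU_j&=U_j''+2(\im W_j^*W_j')',\\
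P\partial_t\Theta&=\Theta''-2Pn',\qquad n=|W_1|^2+|W_2|^2 .
\end{aligned}
\end{equation}
Here $W_j$ and $\Theta$ are odd, while $U_j$ is even and has zero average.

We use Fourier series in $\mathbf y$ with wave vectors $\xi\in\mathbb Z^3\setminus\{0\}$. Let $\XX$ be the space of fields $X=(\vv,\theta)$ with $\nabla_y\cdot\vv=0$, and let $\YY$ be the space of fields $f=(\ff,f_\theta)$. Both have the parities in $z$ fixed in section \ref{s:eq}, and their norms are
\[
\|X\|_\XX=\sum_\xi\big(|\xi||\hat\vv_\hor|+|\xi|^{3/2}(|\hat v_3|+|\hat\theta|)\big),\qquad
\|f\|_\YY=\sum_\xi\big(|\hat\ff_\hor|+|\xi|^{1/2}(|\hat f_3|+|\hat f_\theta|)\big).
\]
Then $\XX\subset C^1$. Since $\ell^1$ with the weight $(1+|\xi|)^s$, $s\ge0$, is a convolution algebra, $Q(X,\tilde X)=-(\vv\cdot\nabla_y)\tilde X$ is a bounded bilinear map from $\XX\times\XX$ to $\YY$.

Let $G=\operatorname{diag}(k_1^2,k_2^2,1)$, so that $\nabla^2=\nabla_y\cdot G\nabla_y$. For $h>0$, define $T(\lambda)f$ as the solution $X$ of
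\[
\lambda\vv=\nabla^2\vv-G\nabla_yp+k^2\theta\,\mathbf e_3+\ff,\qquad
P(\lambda\theta-f_\theta)=\nabla^2\theta+k^2v_3,\qquad\nabla_y\cdot\vv=0 .
\]
For $h=0$, define it by
\begin{equation}\label{T0}
\begin{aligned}
\xi_\hor=\pm\mathbf e_j:&\quad\hat v_3=\hat\theta=\frac{\hat f_3+P\hat f_\theta}{\gamma\lambda+3\xi_3^2-r_j},\quad\hat\vv_\hor=-\xi_3\hat v_3\,\xi_\hor;\\
\xi_\hor=0:&\quad\hat\vv_\hor=\frac{\hat\ff_\hor}{\lambda+\xi_3^2},\quad\hat v_3=0,\quad\hat\theta=\frac{P\hat f_\theta}{P\lambda+\xi_3^2},
\end{aligned}
\end{equation}
and by zero for all other $\xi_\hor$.

\begin{lemma}\label{l:T}
Fix $P>0$. There are $\Lambda_0$ and $h_0>0$ such that, for $\re\lambda\ge\Lambda_0$ and $0\le h\le h_0$, the operator $T(\lambda):\YY\to\XX$ is compact, has norm at most $C|\lambda|^{-1/4}$, and is norm-continuous in $(h,r)$. For $h=0$ this holds uniformly in $P\in[0,1]$, with continuity in $P$ as well.
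\end{lemma}

\begin{proof}
For $\xi_\hor=0$, the second line of \eqref{T0} is valid for every $h$. Let $\xi_\hor\ne0$, and put $K_\hor^2=\xi_\hor\cdot G\xi_\hor$ and $K^2=K_\hor^2+\xi_3^2$. Eliminating pressure, we find
\begin{gather*}
\begin{pmatrix}\lambda+K^2&-k^2K_\hor^2/K^2\\-k^2&P\lambda+K^2\end{pmatrix}
\begin{pmatrix}\hat v_3\\\hat\theta\end{pmatrix}
=\begin{pmatrix}(K_\hor^2\hat f_3-\xi_3\,\xi_\hor\cdot\hat\ff_\hor)/K^2\\P\hat f_\theta\end{pmatrix},\\
\hat\vv_\hor=\frac{\hat\ff_\hor-K_\hor^{-2}(\xi_\hor\cdot\hat\ff_\hor)G\xi_\hor}{\lambda+K^2}-\xi_3\hat v_3\frac{G\xi_\hor}{K_\hor^2}.
\end{gather*}
Call the matrix $\mathsf M$. Replacing both off-diagonal entries by $-k^2K_\hor/K$ gives a matrix $\mathsf M_s$ with the same determinant. For a unit vector $e\in\mathbb C^2$,
\[
\re(e^*\mathsf M_se)\ge\min(1,P)\re\lambda+K^2-k^2,\qquad|\im(e^*\mathsf M_se)|\ge\min(1,P)|\im\lambda| .
\]
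For small $h$ we have $K^2-k^2\ge|\xi|^2-C$. So, if $\Lambda_0$ is large, the smaller singular value of $\mathsf M_s$ is at least $c(|\lambda|+|\xi|^2)$. The larger one is at least $|\lambda+K^2|$, which bounds all entries of $\mathsf M$ up to a constant. By Cramer's rule,
\[
|\mathsf M^{-1}|\le C(|\lambda|+|\xi|^2)^{-1}.
\]
Using $|G\xi_\hor|/K_\hor^2\le C/|\xi_\hor|$ and $K\ge|\xi|$, we conclude that
\[
|\hat v_3|+|\hat\theta|\le\frac{C|\hat f|}{|\lambda|+|\xi|^2},\qquad
|\hat\vv_\hor|\le C\,\frac{|\hat\ff_\hor|+|\xi|(|\hat f_3|+|\hat f_\theta|)}{|\lambda|+|\xi|^2}.
\]
The block of $T$ with wave vector $\xi$ thus has norm at most $C|\xi|^{3/2}/(|\lambda|+|\xi|^2)$ from $\YY$ to $\XX$. For \eqref{T0} the same bound is evident, uniformly in $P\in[0,1]$. It gives the norm estimate. It also tends to zero as $|\xi|\to\infty$, uniformly in the parameters. This gives compactness and reduces continuity to that of each block.

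Only the limit $h\to0$ needs checking. If $|\xi_\hor|>1$, then $K^2-k^2\to\infty$ and the block tends to zero. If $\xi_\hor=\pm\mathbf e_j$, then
\[
\det\mathsf M=k^2(\gamma\lambda+3\xi_3^2-r_j)+O(1),
\]
and all entries of the adjugate of $\mathsf M$ equal $k^2+O(1)$. The limit is \eqref{T0}.
\end{proof}

For real $\Lambda\ge\Lambda_0$, the equation
\begin{equation}\label{fix}
X=T(\Lambda)\big(\Lambda X+Q(X,X)\big)
\end{equation}
is the steady form of \eqref{chm} when $h>0$. When $h=0$, it forces the form \eqref{cells} with $\theta=v_3+\Theta$. For such fields the coefficients of $e^{iy_j}$ in $\vv\cdot\nabla_yv_3$ and $\vv\cdot\nabla_y\theta$ are $iU_jW_j$ and $(iU_j+\Theta')W_j$, respectively. Also $\overline{v_3v_j}=-2\im W_j^*W_j'$ and $\overline{v_3\theta}=2n$. Hence \eqref{fix} at $h=0$ is exactly the steady form of \eqref{amp}.

The same correspondence holds for the linearised problems. In all cases, solutions and generalised eigenfunctions in $\XX$ are smooth by elliptic regularity.

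\begin{lemma}\label{l:spec}
Let a sequence of parity-invariant solutions of \eqref{fix} converge in $\XX$, together with their parameters, to a solution with $h=0$. Assume either that $P>0$ is fixed, or that $h=0$ and $P\in[0,1]$ throughout. Then the eigenvalues of the linearisations with $\re\lambda\ge0$ are bounded. Any sequence of such eigenvalues and their normalised eigenfunctions has a subsequence that converges in $\mathbb C\times\XX$ to an eigenpair of the limit. In each parity class, the total algebraic multiplicity near an eigenvalue of the limit eventually equals the multiplicity of that eigenvalue.
\end{lemma}

\begin{proof}
Put $Q'Y=Q(X,Y)+Q(Y,X)$. An eigenfunction satisfies $Y=T(\Lambda+\lambda)(\Lambda Y+Q'Y)$, which bounds $\lambda$ by Lemma \ref{l:T}. For large $\Lambda$, the operator $(1-T(\Lambda)Q')^{-1}T(\Lambda)$ on $\XX$ is compact, commutes with parity and converges in norm. Its non-zero eigenvalues are the numbers $(\Lambda-\lambda)^{-1}$, with the same generalised eigenfunctions. Compactness gives the convergent subsequence. The multiplicities are preserved because the Riesz projections converge in norm \cite[Ch.~IV, \S3]{Kato}.
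\end{proof}

\subsection{Two families of tilted rolls}\label{s:tilt}

In a steady solution of \eqref{amp}, $\Theta'=2P(n-\av n)$. With $s_j=r_j+2P^2\av n$, the remaining equations are equivalent to
\begin{equation}\label{ode}
3W_j''+(s_j-2P^2n-i\gamma U_j)W_j=0,\qquad 3U_j''+2\gamma|W_j|^2U_j=0 .
\end{equation}
We prescribe the tilts $t_j=U_j(0)$ and treat the $s_j$ as unknowns. Put
\[
W_j=a_j+it_jb_j,\qquad U_j=t_ju_j,\qquad\tau_j=t_j^2,\qquad D_j=-3\partial_z^2-s_j+2P^2n,
\]
where $a_j$ is real and symmetric, and $b_j,u_j$ are real and antisymmetric. Then $n=\sum_j(a_j^2+\tau_jb_j^2)$, and \eqref{ode} follows from
\begin{equation}\label{abu}
D_ja_j=\gamma\tau_ju_jb_j,\qquad D_jb_j=-\gamma u_ja_j,\qquad
3u_j''+2\gamma(a_j^2+\tau_jb_j^2)u_j=0,\qquad u_j(0)=1,
\end{equation}
with Dirichlet conditions for $a_j,b_j$ and Neumann conditions for $u_j$. For $t_1t_2\ne0$ the two systems are equivalent.

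For a symmetric function $\varphi$ that is positive in $(0,\pi)$, let $0<\mu_1(\varphi)<\mu_2(\varphi)<\dots$ be the non-zero Neumann eigenvalues of $-u''=\mu\varphi^2u$. The $l$th eigenfunction has $l$ simple zeros and is antisymmetric for odd $l$. At $\tau_1=\tau_2=0$ we use solutions of the form
\[
s_j=s,\qquad a_j=c_j\varphi,\qquad c_j>0,\quad c_1^2+c_2^2=1,\qquad3\varphi''+(s-2P^2\varphi^2)\varphi=0 .
\]
Two such solutions are needed.

\smallskip\noindent\emph{Solution I, for any $P>0$.} For $s>3$, the Dirichlet problem for $\varphi$ has a unique positive solution, a multiple of a Jacobi elliptic sine. It is symmetric, has $\varphi''<0$ in $(0,\pi)$, and depends continuously on $s$. It tends to zero as $s\to3$, and lies above the subsolution $((s-3)/(2P^2))^{1/2}\sin z$. So $\mu_1(\varphi)+\mu_3(\varphi)$ takes every positive value, and we choose $s$ to make it $2\gamma/3$. Put $c_1^2=3\mu_3/(2\gamma)$ and $c_2^2=3\mu_1/(2\gamma)$, and let $u_1$ and $u_2$ be the third and the first eigenfunctions. Note that $c_1>c_2$.

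\smallskip\noindent\emph{Solution II, for $P=0$.} Take $s=3$ and $a_1=a_2=A\sin z$, where $2A^2/3=\mu_1(\sin z)$. Let $u_1=u_2$ be the first eigenfunction.

\smallskip
In both cases $D_1=D_2=D$ is non-negative, with kernel spanned by $\varphi$. It is invertible on antisymmetric functions, and this determines $b_j$.

We show that both solutions are non-degenerate. The linearisation of \eqref{abu} in $(a_j,b_j,u_j,s_j)$, acting from $C^2$ to $C^0$, is Fredholm of index zero. Consider an element of its kernel, and put $\psi=c_1\delta a_1+c_2\delta a_2$. The first equation gives
\[
D\,\delta a_j=(\delta s_j-4P^2\varphi\psi)\,c_j\varphi .
\]
Orthogonality to $\varphi$ implies $\delta s_1=\delta s_2=\delta s$. Hence, for some constant $\nu$,
\[
(D+4P^2\varphi^2)\psi=\delta s\,\varphi,\qquad\delta a_1=c_1\psi+c_2\nu\varphi,\qquad\delta a_2=c_2\psi-c_1\nu\varphi .
\]
The function $\psi$ either vanishes identically or has a strict sign in $(0,\pi)$. For $P>0$ this is the maximum principle, and for $P=0$ it holds because $\delta s=0$ and $\psi$ is a multiple of $\varphi$. Solvability of the linearised third equation requires $\av{\varphi u_j^2\,\delta a_j}=0$ for both $j$. If $\psi\ne0$, these two conditions force opposite signs on $\nu$. Therefore $\psi=0$ and $\nu=\delta s=0$. Then $\delta u_j=0$, because $\delta u_j(0)=\delta u_j'(0)=0$, and finally $\delta b_j=0$.

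By the implicit function theorem, each of the two solutions extends to a locally unique smooth branch of non-degenerate solutions of \eqref{abu}, parametrised by $(\tau_1,\tau_2,P)$. The differential equations upgrade convergence in $C^2$ along a branch to convergence in every $C^l$.

For small $t_j>0$, conditions (A1) and (A2) hold on both branches. Indeed, $m_j'$ always vanishes at $0$ and $\pi/2$. At $\tau=0$ it is positive between these points, and $m_j''(0)>0>m_j''(\pi/2)$. These properties persist, and so does the number of zeros of $u_1$, since they are simple. On branch I, condition (A3) follows from $c_1>c_2$.

\subsection{Unequal strength of the rolls on branch II}\label{s:A3}

On branch II the two families coincide at $\tau=0$, so (A3) needs a further argument. We claim that it holds whenever $\tau_1>\tau_2$ and $\tau_1,\tau_2,P$ are small. The smooth function $|W_1'(0)|^2-|W_2'(0)|^2$ vanishes for $\tau_1=\tau_2$, by uniqueness. It is therefore enough to show that its $\tau_1$-derivative is positive at $\tau_1=\tau_2=P=0$.

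At $P=0$ the two families decouple, and we drop the index. From \eqref{ode} and $U'=-2\im W^*W'$ it follows that $3|W'|^2+s|W|^2+U^2/2$ is independent of $z$. Hence
\[
3(|W|^2)''+4s|W|^2=\text{const}-\tau u^2 .
\]
Let $g=\partial_\tau|W|^2$ at $\tau=0$. Then, for some constants $C_1,C_2$,
\begin{equation}\label{g}
3(g''+4g)=C_1+C_2\sin^2z-u^2,\qquad g(0)=0,\qquad\av{gu^2}=0 .
\end{equation}
The last relation is the solvability condition for the $\tau$-derivative of the third equation in \eqref{abu}.

Both $g$ and $u^2$ are even about $0$ and about $\pi/2$, so they are smooth functions of $p=\sin^2z\in[0,1]$. We have $\partial_\tau|W'(0)|^2=g_p(0)$. Rewriting \eqref{g} in the variable $p$ and differentiating once gives
\begin{equation}\label{gp}
12\big((p-p^2)^{3/2}g_{pp}\big)_p=(p-p^2)^{1/2}\Big(C_2+\frac{u}{\cos z}\cdot\frac{-u'}{\sin z}\Big).
\end{equation}

Both fractions are positive and strictly increasing on $(0,\pi/2)$. To see this, recall that $u''=-\mu_1u\sin^2z$ and $u>0$ there. The function $u'\cos z+u\sin z$ vanishes at both ends. Its derivative $(1-\mu_1\sin^2z)u\cos z$ is positive near $0$ and changes sign at most once. So this function is positive, which means that $u/\cos z$ increases. Consequently
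\[
0<-u'=\mu_1\int_0^zu\sin^2z\,dz\le\frac{\mu_1u\sin^3z}{3\cos z},\qquad
\Big(\frac{-u'}{\sin z}\Big)'\ge\frac23\mu_1u\sin z>0 .
\]

Thus the bracket on the right of \eqref{gp} is strictly increasing. Since $(p-p^2)^{3/2}g_{pp}$ vanishes at $p=0,1$, it is negative in between. So $g$ is strictly concave in $p$. It vanishes at $p=0$, and it takes positive values because $\av{gu^2}=0$. Hence $g_p(0)>0$, as claimed.

\subsection{Exact steady states}\label{s:exact}

Fix $P>0$ and a solution $(X_0,r_0)$ on either branch with small $t_1,t_2>0$. For real parity-invariant $X\in\XX$ and $r\in\mathbb R^2$, put
\[
\mathcal F_h(X,r)=\Big(X-T(\Lambda)\big(\Lambda X+Q(X,X)\big),\ \bar v_1(0)-t_1,\ \bar v_2(0)-t_2\Big).
\]
By Lemma \ref{l:T}, $\mathcal F_h$ differs from the identity by a continuous compact map, and $\mathcal F_h\to\mathcal F_0$ uniformly near $(X_0,r_0)$. The map $\mathcal F_0$ is smooth. Its derivative $\mathcal A$ at $(X_0,r_0)$ is injective, because an element of its kernel gives an element of the kernel of the linearisation of \eqref{abu}. Being the identity plus a compact operator, $\mathcal A$ is invertible.

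Take any sufficiently small closed ball about $(X_0,r_0)$. For all small $h$, the continuous compact map $\mathrm{id}-\mathcal A^{-1}\mathcal F_h$ sends this ball into itself. Schauder's theorem gives a zero $(X_h,r_h)$ of $\mathcal F_h$ in the ball. Shrinking the ball as $h\to0$, we arrange that $(X_h,r_h)\to(X_0,r_0)$. The $X_h$ are exact steady solutions of \eqref{chm}, and they form a family of narrow cells with the profiles of $X_0$.

\subsection{Stability to short-scale perturbations}\label{s:stab}

On branch II take
\begin{equation}\label{choice}
t_j=\kappa_jP^2,\qquad\kappa_1=2,\quad\kappa_2=1 .
\end{equation}
For small $P>0$ these profiles are admissible, by sections \ref{s:tilt} and \ref{s:A3}. We prove that the only eigenvalue of the linearisation of \eqref{amp} with $\re\lambda\ge0$ is zero, with algebraic multiplicity two.

Let $\alpha_j$, $\beta_j$ and $\zeta_j$ be the perturbations of $\re W_j$, $\im W_j$ and $U_j$, with $\av{\zeta_j}=0$. We eliminate the perturbation of $\Theta$, use \eqref{abu}, and omit the index $j$:
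\begin{align}
\gamma\lambda\alpha&=-D\alpha+\gamma t(u\beta+b\zeta)-2P^2a\,\mathcal K\delta n,\label{la}\\
\gamma\lambda\beta&=-D\beta-\gamma a\zeta-\gamma tu\alpha-2P^2tb\,\mathcal K\delta n,\label{lb}\\
\lambda\zeta&=\zeta''-\tfrac23(aD\beta-tbD\alpha)+\tfrac23\gamma tu(a\alpha+tb\beta).\label{lz}
\end{align}
Here $\delta n=2\sum_j(a_j\alpha_j+t_jb_j\beta_j)$. The operator $\mathcal K$ annihilates constants and multiplies $\cos lz$, $l\ge1$, by $l^2/(l^2+P\lambda)$. In the parity-invariant class, $\alpha$ is symmetric and $\beta,\zeta$ are antisymmetric. In the anti-invariant class the symmetries are reversed.

\smallskip\noindent\emph{The spectrum at $P=0$.} Here $t=0$ and the families decouple. Equation \eqref{la} becomes $\lambda\alpha=-D\alpha$. It has the neutral mode $\alpha=a$, and its other eigenvalues are negative.

For the other two equations put $c=\av{a^2\zeta}/\av{a^2}$. Multiply \eqref{lb} by $\frac23D\beta^*$ and \eqref{lz} by $\zeta^*$, and add. Since $\av{aD\beta}=0$, we get
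\[
\lambda\big(\tfrac23\av{\beta^*D\beta}+\|\zeta\|^2\big)
=-\tfrac23\|D\beta+a(\zeta-c)\|^2-\big(\|\zeta'\|^2-\tfrac23\|a(\zeta-c)\|^2\big).
\]
Since $\mu_1(a)=2/3$, the last bracket is non-negative, and it vanishes only if $\zeta-c$ is a multiple of $u$. If $\re\lambda\ge0$, both terms on the right must vanish. Then $c=0$, because $\av\zeta=\av u=0$, and $D\beta=-a\zeta$. So $\lambda=0$, and $(\beta,\zeta)$ is a combination of $(b,u)$ and $(a,0)$.

The translation mode $(a,0)$ is not in the range of the operator. Indeed, the equations $-D\beta-a\zeta=a$ and $\zeta''=\frac23aD\beta$ would make $\zeta+1$ a multiple of $u$, contrary to $\av\zeta=0$.

\smallskip\noindent\emph{The anti-invariant class.} At $P=0$, the only eigenvalue in this class with $\re\lambda\ge0$ is therefore zero, with algebraic multiplicity two. For $P>0$ the two translation modes are still neutral. By Lemma \ref{l:spec} they exhaust the spectrum in $\re\lambda\ge0$ when $P$ is small.

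\smallskip\noindent\emph{The invariant class.} Suppose that there are eigenvalues with $\re\lambda\ge0$ along a sequence $P\to0$. By Lemma \ref{l:spec}, along a subsequence $\lambda\to0$ and
\[
\alpha_j\to\hat\alpha_ja,\qquad(\beta_j,\zeta_j)\to\hat\beta_j(b,u),
\]
where the four numbers $\hat\alpha_j,\hat\beta_j$ are not all zero.

Average the product of \eqref{la} with $a$. Then average the product of \eqref{lz} with $u$, and subtract the average of the product of \eqref{lb} with $\frac23au$. By \eqref{abu} and \eqref{choice}, the results are
\begin{align*}
\gamma\lambda\av{a\alpha}&=\gamma t\av{au\beta+ab\zeta}-2P^2\av{a^2\mathcal K\delta n}+O(P^4),\\
\lambda\av{u\zeta-\tfrac23\gamma au\beta}&=\tfrac43\gamma t\av{au^2\alpha}+\tfrac23t\av{\alpha D(ub)}+O(P^4).
\end{align*}
In the limit, $\av{aD(ub)}=0$ and $\av{abu}=-e$, where $e=\av{bDb}>0$. Also
\[
\mathcal K\delta n\to2(\hat\alpha_1+\hat\alpha_2)(a^2-\av{a^2}).
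\]
At least one of the four coefficients of $\lambda$ has a non-zero limit, so $\lambda/P^2$ is bounded. A limit point $\ell$ of this ratio satisfies $\re\ell\ge0$ and
\begin{equation}\label{four}
\ell\hat\alpha_j=-d_1\kappa_j\hat\beta_j-d_2(\hat\alpha_1+\hat\alpha_2),\qquad\ell\hat\beta_j=d_3\kappa_j\hat\alpha_j,
\end{equation}
with the positive constants
\[
d_1=\frac{2e}{\av{a^2}},\qquad d_2=\frac{4(\av{a^4}-\av{a^2}^2)}{\av{a^2}},\qquad d_3=\frac{4\av{a^2u^2}}{3\av{u^2}+2e}.
\]

Equations \eqref{four} describe two oscillators with different frequencies, damped through the common mean temperature. They imply
\[
\re\ell\,\sum_j\big(d_3|\hat\alpha_j|^2+d_1|\hat\beta_j|^2\big)=-d_2d_3|\hat\alpha_1+\hat\alpha_2|^2 .
\]
Hence $\hat\alpha_1+\hat\alpha_2=0$ and $(\ell^2+d_1d_3\kappa_j^2)\hat\alpha_j=0$. Since $\kappa_1^2\ne\kappa_2^2$, one of the $\hat\alpha_j$ vanishes, and so both do. Then $\hat\beta_j=0$ by \eqref{four}, a contradiction.

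\smallskip
Thus there is $P_0>0$ such that, for $0<P\le P_0$, the solution \eqref{choice} of \eqref{amp} is admissible and has no spectrum in $\re\lambda\ge0$ other than the double zero due to translations. Fix such a $P$ and apply Lemma \ref{l:spec} as $h\to0$. The exact states $X_h$ have the two independent neutral modes $\partial_{y_j}X_h$. So their hydrodynamic block has the same spectral property for all small $h$.

\subsection{Proof of the theorem}

If $P\le P_0$, take the solution \eqref{choice} on branch II. Otherwise take a solution on branch I with small $t_1,t_2>0$. In either case the profiles are admissible, and section \ref{s:exact} gives a family of exact steady states $X_h$. This family does not depend on the magnetic diffusivity.

By \eqref{neg} we can fix $\q$ and $\chi$ such that the limit in \eqref{formula} is less than $-M$. Given $P_m$, put $k=\chi P_m$, so that $\eta=\chi h$. If $P_m$ is large enough, (i) holds by section \ref{s:o0}, and (ii) holds by section \ref{s:exp} and \eqref{formula}. For $P\le P_0$, stability to short-scale perturbations follows from (i) and section \ref{s:stab}. \qed

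\section{Concluding Remarks}\label{s:end}

Heating from below is enough to produce the phenomenon found numerically in \cite{BGZ}: a steady state that is stable to short-scale perturbations and has negative eddy diffusivity. Neither source terms nor rotation are required. The expansion in the scale ratio converges, and the dimension of the kernel, usually assumed to be the generic one, is established in the proof. For $P\le P_0$ the effect needs no exact tuning of parameters. The states are non-degenerate in the parity-invariant class and $\eta_e$ depends continuously on the flow, so the conclusions persist on an open set of $(k,k_1,k_2,P,P_m)$.

The result has several limitations. The basic states carry no magnetic field, so it is the magnetic part of the eddy diffusivity that is negative, and we do not study saturation of the growing field. The $\alpha$-effect is excluded by parity invariance, the alternative symmetry mentioned in \cite{BGZ}, because a mean shear flow is incompatible with symmetry about a vertical axis. The proof gives no numerical values for $P_0$ or for the threshold of $P_m$. It also says nothing about how common the effect is among convective states.

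The cells are narrow: their periods are of order $1/P_m$, and the Rayleigh number is of order $P_m^4$. As in \cite{BGZ}, short-scale stability refers to the periods of the state itself. Hydrodynamic perturbations with longer periods are not controlled, and at such Rayleigh numbers some of them should be expected to grow. We make no claim of hydrodynamic stability on branch I. It remains open whether a free non-rotating convective state can have negative magnetic eddy diffusivity while being hydrodynamically stable at all scales, and whether the effect occurs at small $P_m$.

\end{document}
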